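\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\df}{\operatorname{df}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\probCore}{\textsc{Edge $k$-Core}}

\title{Building $k$-cores from forests by local exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-core of a network is what remains after vertices of degree below $k$
are repeatedly discarded. In the \probCore{} problem one tries to make it large
by inserting few edges. Fomin, Sagunov and Simonov (2020) solved the problem on
forests by means of the following theorem. If a forest has more than $k$
vertices, and its degrees fall short of $k$ by $D$ in total, then
$\lceil D/2\rceil$ new edges raise all degrees to at least $k$, and for
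$k\ge 4$ these edges can be chosen to form a connected graph. Their proof is an
induction that uses a matching bound of Henning and Yeo and five rerouting
cases.

We give a short, elementary proof of the whole theorem from one extremal choice
of the new edges.
\begin{itemize}
\item The bound $\lceil D/2\rceil$ follows, for all $k$ at once, by trading one
edge for two.
\item Connectivity follows by trading two edges for two and counting edges in
blocks.
\end{itemize}
\end{abstract}

\section{Introduction}

The $k$-core of a graph is its largest induced subgraph with no vertex of degree
below $k$. It describes the stable part of a social network whose members stay
only as long as $k$ of their friends do~\cite{Bhawalkar}. Chitnis and
Talmon~\cite{CT} asked how much of such a network can be kept by creating a
limited number of links.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\probCore\\[3pt]
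\emph{Input:} A graph $G$ and integers $b$, $k$, $p$.\\
\emph{Task:} Determine whether inserting at most $b$ edges into $G$ can produce
a graph whose $k$-core has $p$ or more vertices.
\end{minipage}}
\end{center}

They showed that the problem is NP-hard already for $k=3$ on $2$-degenerate
graphs. For $1$-degenerate graphs, that is, for forests, Fomin, Sagunov and
Simonov~\cite{FSS} gave a polynomial-time algorithm. The difficult part of their
result is a completion theorem: for a forest, the obvious lower bound on the
number of edges needed to reach minimum degree $k$ is always attained.

\smallskip\noindent\textbf{Our results.}
We give a simpler proof of this completion theorem
(Theorem~\ref{thm:forest}), including its connectivity statement. The only
earlier proof we know is that of~\cite{FSS}. It treats $k\le2$ separately,
reduces to trees, and then inserts the vertices one at a time. Each step finds a
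matching of about $k/2$ previously added edges, using a theorem of Henning and
Yeo~\cite{HY}, and reroutes it to the new vertex in one of five ways. As the
matching theorem is applied to a connected graph, connectivity has to be
maintained through all these cases. In our proof the two conclusions are
obtained one after the other, and no matchings appear.

\smallskip\noindent\emph{Number of edges.}
We add as many edges as possible without raising any degree above $k$. If
vertices $u$ and $v$ still need an edge each, we look at the subforest induced
by the non-neighbors of $u$ together with the non-neighbors of $v$. Any leaf or
isolated vertex of this subforest is incident with an added edge that can be
traded for two (Claim~\ref{cl:size}). This is all that the algorithm needs.

\smallskip\noindent\emph{Connectivity.}
Among the largest sets of added edges we take one with the fewest components. If
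it is disconnected, then each of its $2$-connected blocks lies in one of two
small neighborhoods in the forest. This leaves room for too few edges
(Claims~\ref{cl:block} and~\ref{cl:conn}).

\smallskip\noindent\textbf{Related work.}
Neither exchange is new. The trade of one edge for two is used
in~\cite[Section~5]{FSS} for arbitrary graphs of total deficiency at least
$3k^3$, where an edge to trade exists by counting. Our observation is that in a
forest a leaf locates such an edge, however small the deficiency. Merging two
components by switching a cycle edge with another edge is the classical way to
realize a degree sequence by a connected graph; see Hakimi~\cite{Hakimi}. What
has to be added here is an analysis of the switches that the forest forbids.
Counting edges block by block is familiar from the Erd\H{o}s--Gallai bound for
graphs without long cycles~\cite{EG}. For other degree completion problems, see
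Bodlaender, Tan and van Leeuwen~\cite{BTL} and Froese, Nichterlein and
Niedermeier~\cite{FNN}.

\section{Preliminaries}

Graphs are finite and simple. We write $N_G(v)$ for the set of neighbors of $v$
in $G$, and $N_G[v]=N_G(v)\cup\{v\}$. If $B$ is a set of non-edges of $G$, then
$G+B$ is the result of inserting them. The integer $k$ is fixed.

\begin{definition}[Deficiency, \cite{FSS}]
Put $\df_G(v)=\max\{0,k-\deg_G(v)\}$ and $\df(G)=\sum_{v}\df_G(v)$. A vertex $v$
is \emph{deficient} in $G$ if $\df_G(v)>0$.
\end{definition}

\begin{definition}[Good sets]
A set $B$ of non-edges of a graph $T$ is \emph{good} if every vertex $v$ is an
endpoint of at most $\df_T(v)$ members of $B$.
\end{definition}

The empty set is good, and every good set $B$ satisfies
\begin{equation}\label{eq:good}
\df(T+B)=\df(T)-2|B|.
\end{equation}

A \emph{block} of a graph is a bridge or a maximal $2$-connected subgraph. We
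identify a block with its vertex set. Every edge lies in exactly one block. In a
graph with $n$ vertices and $c$ components, isolated vertices included, the
blocks $Q$ satisfy
\begin{equation}\label{eq:blocks}
\sum_Q(|Q|-1)=n-c,
\end{equation}
because spanning trees of the blocks combine into spanning trees of the
components. We also use that two vertices of a forest have at most one common
neighbor.

\section{Completing a forest}

We first state the completion theorem, then recall how it gives the algorithm,
and finally prove it.

\begin{theorem}[\cite{FSS}]\label{thm:forest}
Let $k$ be an integer and let $T$ be a forest on $n\ge k+1$ vertices. The least
number of edges whose insertion into $T$ makes all degrees at least $k$ equals
$\lceil\df(T)/2\rceil$. If $k\ge4$, then some such set of
$\lceil\df(T)/2\rceil$ edges forms a connected graph on its endpoints.
\end{theorem}

The cost of turning a vertex set of a forest into a $k$-core thus depends only
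on its total deficiency, which can be minimized by the dynamic program
of~\cite{FSS}. We include it for completeness.

\begin{theorem}[\cite{FSS}]\label{thm:algo}
On $n$-vertex forests, \probCore{} has an algorithm with running time
$\Oh(kn^2)$.
\end{theorem}

\begin{proof}
Let $T$ be the input forest. Discarding trivial instances, assume $p\ge1$ and
$1\le k<n$. By Theorem~\ref{thm:forest}, the answer is yes exactly when
$\df(T[H])\le2b$ for some vertex set $H$ with $|H|\ge\max\{p,k+1\}$.

Join a new root to one vertex of every component of $T$. For a rooted subtree
$R$, let $c_R(s,d)$ be the least total deficiency of the non-root vertices of
$R[H]$, over all $s$-sets $H\subseteq V(R)$ for which the root has deficiency
$d$ in $R[H]$. The state $d=\bot$ means that the root is not in $H$. We need the
values $c_R(s,\bot)$ for the whole tree. For a single vertex the finite entries
are $c_R(0,\bot)=c_R(1,k)=0$.

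Assemble the tree bottom-up, each time making the root of a subtree $R'$ a child
of the root of a subtree $R$. Entries $(s,d)$ of $R$ and $(s',d')$ of $R'$
combine as follows. If neither $d$ nor $d'$ is $\bot$, let $e=\max\{0,d-1\}$ and
$e'=\max\{0,d'-1\}$; otherwise let $e=d$ and $e'=d'$. Then
$c_R(s,d)+c_{R'}(s',d')+e'$, with $\bot$ counted as $0$, is a candidate for the
new entry $(s+s',e)$, and we keep the least candidate. For each $s'$, the
minimum over $d'\ne\bot$ can be computed beforehand under both rules, so the
step takes time $\Oh(k\,|V(R)|\,|V(R')|)$. Any two vertices are brought together
in just one step, which gives $\Oh(kn^2)$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
One edge lowers the total deficiency by at most two, so at least
$\lceil\df(T)/2\rceil$ edges are needed.

For the converse, let $V=V(T)$. Choose a good set $B$ of maximum size and,
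subject to this, such that the graph $A=(V,B)$ has the fewest components. Put
$G=T+B$.

\medskip\noindent\textbf{Trading one edge for two.}
This part uses only the maximality of $|B|$.

\begin{claim}\label{cl:size}
$\df(G)\le1$.
\end{claim}

\begin{proof}
Any two deficient vertices of $G$ are adjacent in $G$, since otherwise we could
enlarge $B$ by joining them. Suppose that $\df(G)\ge2$. Choose either two
distinct deficient vertices $u,v$ of $G$, or a vertex $u=v$ with
$\df_G(u)\ge2$. Let
\[
X=V\setminus N_G[u],\qquad Y=V\setminus N_G[v].
\]
These sets are nonempty because $n>k$. They contain no deficient vertex of $G$,
as deficient vertices are pairwise adjacent. The forest $T[X\cup Y]$ has a
vertex $x$ of degree at most one, and by symmetry we may assume that $x\in X$.

In $G$, the vertex $x$ has at most $k-2$ neighbors in $N_G[v]$. Indeed, if
$u=v$, then they all lie in $N_G(u)$, which has at most $k-2$ elements. If
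$u\ne v$, then $N_G[v]$ has at most $k$ elements, and two of them are not
neighbors of $x$: one is $u$, and the other is $x$ itself if $xv\in E(G)$, and
$v$ if not.

Since $\deg_G(x)\ge k$, at least two edges of $G$ join $x$ to $Y$. At most one
of them is in $T$, so $xy\in B$ for some $y\in Y$. As $x,y\notin\{u,v\}$, the
pairs $ux$ and $vy$ are distinct non-edges of $G$. Replacing $xy$ by these two
preserves the degrees of $x$ and $y$, and uses only the deficiency available at
$u$ and $v$. The result is a good set larger than $B$, a contradiction.
\end{proof}

\noindent\textbf{Trading two edges for two.}
We now use that $A$ has the fewest components.

\begin{claim}\label{cl:block}
Let $Q$ be a $2$-connected block of $A$, and let $zw$ be an edge in another
component of $A$. Then $Q\subseteq N_T(z)$ or $Q\subseteq N_T(w)$.
\end{claim}

\begin{proof}
Write $Z=N_T(z)$ and $W=N_T(w)$. Every ordered pair $(x,y)$ of vertices of $Q$
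with $xy\in B$ satisfies
\begin{equation}\label{eq:switch}
x\in Z\quad\text{or}\quad y\in W.
\end{equation}
Otherwise $xz$ and $yw$ are non-edges of $G$, and we can put them into $B$ in
place of $xy$ and $zw$. This preserves all degrees. Since $xy$ lies on a cycle
of $A$, it also merges the two components, contrary to the choice of $B$.

As $|Z\cap W|\le1$, the graph $Q'=A[Q\setminus(Z\cap W)]$ is connected and has
at least two vertices. Suppose that $Q\not\subseteq Z$, so that $Q'$ has a
vertex outside $Z$. By~\eqref{eq:switch}, every step in $Q'$ from a vertex
outside $Z$ ends in $W$, and hence again outside $Z$. All vertices of $Q'$ are
reached from the initial one by walks of positive length, so all lie in $W$.
Thus $Q\subseteq W$.
\end{proof}

\begin{claim}\label{cl:conn}
If $k\ge4$, then all edges of $B$ lie in one component of $A$.
\end{claim}

\begin{proof}
Suppose not. We first show that every block of $A$ has at most $k-2$ vertices,
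apart from at most two blocks with $k-1$ vertices. Bridges have $2\le k-2$
vertices, so we may assume that some component $K$ contains a $2$-connected
block $Q_0$. At most one vertex is adjacent in $T$ to all of $Q_0$, and by
Claim~\ref{cl:block} it is an endpoint of every edge of $A$ outside $K$. These
edges therefore form a star, and all $2$-connected blocks lie in $K$. Fix an
edge $zw$ of $A$ outside $K$. By Claim~\ref{cl:block} again, each $2$-connected
block is contained in $N_T(z)$ or in $N_T(w)$. Both sets have at most $k-1$
elements, because $B$ is good. So a block with more than $k-2$ vertices is equal
to one of them, as required.

Now count the edges block by block, using~\eqref{eq:blocks} with $c\ge2$:
\[
2|B|\le\sum_Q|Q|(|Q|-1)\le(k-2)\sum_Q(|Q|-1)+2(k-2)\le(k-2)n.
\]
Hence the degrees of $G$ sum to at most $(k-2)n+2(n-1)=kn-2$. This gives
$\df(G)\ge2$, contradicting Claim~\ref{cl:size}.
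\end{proof}

\noindent\textbf{Adding the last edge.}
By~\eqref{eq:good} and Claim~\ref{cl:size}, $|B|=\lfloor\df(T)/2\rfloor$. If
$\df(T)$ is even, then $B$ is the required set. If it is odd, then $G$ has just
one deficient vertex $u$, of degree $k-1$. Since $n>k$, we can finish by joining
$u$ to a non-neighbor.

For $k\ge4$ this last edge must also meet an edge of $B$. That is automatic if
$B$ covers $u$. Otherwise $\deg_T(u)=k-1\ge3$. A vertex of degree at most one in
$T$ is then different from $u$, so it is incident with at least $k-1$ edges of
$B$. Thus $B$ covers at least $k$ vertices. One of them is not adjacent to $u$,
and we join $u$ to it.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bhawalkar}
K.~Bhawalkar, J.~Kleinberg, K.~Lewi, T.~Roughgarden, and A.~Sharma.
Preventing unraveling in social networks: the anchored $k$-core problem.
\emph{SIAM J. Discrete Math.}, 29(3):1452--1475, 2015.

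\bibitem{BTL}
H.~L. Bodlaender, R.~B. Tan, and J.~van Leeuwen.
Finding a $\Delta$-regular supergraph of minimum order.
Technical Report UU-CS-2000-29, Utrecht University, 2000.

\bibitem{CT}
R.~Chitnis and N.~Talmon.
Can we create large $k$-cores by adding few edges?
In \emph{CSR 2018}, LNCS 10846, pages 78--89, 2018.

\bibitem{EG}
P.~Erd\H{o}s and T.~Gallai.
On maximal paths and circuits of graphs.
\emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem{FSS}
F.~V. Fomin, D.~Sagunov, and K.~Simonov.
Building large $k$-cores from sparse graphs.
In \emph{MFCS 2020}, LIPIcs 170, pages 35:1--35:14, 2020.
Full version: arXiv:2002.07612.

\bibitem{FNN}
V.~Froese, A.~Nichterlein, and R.~Niedermeier.
Win-win kernelization for degree sequence completion problems.
\emph{J. Comput. Syst. Sci.}, 82(6):1100--1111, 2016.

\bibitem{Hakimi}
S.~L. Hakimi.
On realizability of a set of integers as degrees of the vertices of a linear
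graph.~I.
\emph{J. Soc. Indust. Appl. Math.}, 10(3):496--506, 1962.

\bibitem{HY}
M.~A. Henning and A.~Yeo.
Tight lower bounds on the matching number in a graph with given maximum degree.
\emph{J. Graph Theory}, 89(2):115--149, 2018.

\end{thebibliography}
\end{document}
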